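\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ak}{\mathcal A}
\newcommand{\Bk}{\mathcal B}
\newcommand{\Dk}{\mathcal D}
\newcommand{\Nk}{\mathcal N}
\newcommand{\Wk}{\mathcal W}
\newcommand{\FrR}{\mathfrak R}
\newcommand{\Xx}{\mathfrak X}
\newcommand{\Mc}{\mathscr M}
\newcommand{\Sf}{\mathsf S}
\newcommand{\Tf}{\mathsf T}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bn}{\mathbf n}
\newcommand{\bq}{\mathbf q}
\newcommand{\bu}{\mathbf u}
\newcommand{\bw}{\mathbf w}
\newcommand{\one}{\vec 1}
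\newcommand{\One}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\sig}{\sigma}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Singularity of random $S$-adic systems]{Singularity of random $S$-adic systems\\ without a condition on Lyapunov exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Solomyak proved that a strongly irreducible i.i.d.\ unimodular $S$-adic system almost surely has spectrum singular to a prescribed continuous measure, provided that the exponent $\chi$ of the spectral cocycle is less than half the exponent $\lambda$ of the substitution matrices. We show that $\chi<\lambda/2$ always holds. This needs neither independence, nor unimodularity, nor irreducibility, and the constant $1/2$ is optimal. It follows that, in Solomyak's setting, almost every system is spectrally disjoint from any given ergodic transformation. Without independence and unimodularity, we show that the spectrum is almost surely carried by a set of Hausdorff dimension less than one.
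\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the spectral type of $S$-adic dynamical systems, that is, of subshifts generated by composing a sequence of substitutions. Background may be found in \cite{BD,BSTY}. We take the sequence at random and ask when the spectrum is singular.

A basic tool is the spectral cocycle of Bufetov and Solomyak \cite{BS20}. It lives on the torus $\T^d$, where $d$ is the number of letters. Its top Lyapunov exponent $\chi$ satisfies $\chi\le\lam/2$, where $\lam$ is the top exponent of the substitution matrices; see \cite{BS20} and, for a parallel result on diffraction, Baake, G\"ahler and Ma\~nibo \cite{BGM}. The \emph{strict} inequality is the hypothesis of several criteria for singularity \cite{BGM,BS20,BS22}. The closest to our work is that of Solomyak \cite{Sol}, which rests on equidistribution results of Benoist and Quint \cite{BQ}. It concerns i.i.d.\ unimodular substitutions whose matrices act strongly irreducibly. If $\chi<\lam/2$, then the spectrum is almost surely singular to any prescribed measure that gives no mass to the rationals.

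To our knowledge, the strict inequality has been verified in the literature only for particular families, by estimating the two exponents separately. A three-letter family with a large parameter is treated in \cite{Sol}. Wide classes of two-letter substitutions are treated by Rajabzadeh and Safaee \cite{RS} and by Solomyak \cite{Sol2}.

Our aim is to remove the hypothesis. We prove that $\chi<\lam/2$ for every primitive, log-integrable ergodic process of substitutions with non-singular matrices (Theorem~\ref{th:strict}). Thus the theorem of \cite{Sol} holds with no condition on the exponents. We also remove its restriction on non-zero rational atoms, so that almost every system is disjoint from any given ergodic transformation (Theorem~\ref{th:all}). This is an $S$-adic counterpart of Chaika's theorem on interval exchanges \cite{Ch}. For Lebesgue measure we can drop independence and unimodularity as well, and we obtain a dimension gap (Theorem~\ref{th:dim}). Examples show that $1/2$ cannot be replaced by a smaller constant.

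The proof of the strict inequality is by contradiction. If $\chi=\lam/2$, renormalization produces an additive functional with orthogonal increments for every twist $t\in\T^d$. We then compare an orbit with its shift by a long return time. On a definite part of the space the two agree, as in the proof by Dekking and Keane \cite{DK} that substitutions are not mixing. The new point is that the rest of the space cannot cancel this positive correlation. Averaging over small twists removes the pairs of orbits whose letter counts are far apart, and on the remaining pairs the functional takes nearly equal values.

\section{Preliminaries}

\subsection{Substitutions and $S$-adic systems}
We mostly keep the notation of \cite{Sol}. Let $\Ak=\{1,\dots,d\}$, $d\ge2$. For a word $W$ over $\Ak$, the vector $\ell(W)\in\Z^d$ counts its letters. The matrix $\Sf_\zeta$ of a substitution $\zeta$ has columns $\ell(\zeta(b))$, $b\in\Ak$. \emph{All our substitutions have $\det\Sf_\zeta\ne0$.} For a vector or a matrix, $|\cdot|$ is the sum of the absolute values of the entries.

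A word of substitutions $\bw=\zeta_1\dots\zeta_n$ has composition $\zeta_\bw=\zeta_1\circ\dots\circ\zeta_n$ and matrix $\Sf_\bw=\Sf_{\zeta_1}\cdots\Sf_{\zeta_n}$. It is \emph{positive} if all entries of $\Sf_\bw$ are positive. For a directive sequence $\ba=(\zeta_n)_{n\ge1}$ we write $\Sf_n=\Sf_{\zeta_n}$, and $\zeta^{[n]}$, $\Sf^{[n]}$ refer to the prefix of length $n$. The shift on directive sequences is $\sig$. The subshift $(X_\ba,T)$ consists of the two-sided sequences all of whose subwords occur in some $\zeta^{[n]}(b)$.

We only consider $\ba$ in which some positive word occurs infinitely often. Then $X_\ba$ is minimal and has a unique invariant probability measure $\mu_\ba$, see \cite{BD}. If $X_\ba$ is also aperiodic, then by \cite[Theorem 4.6 and Lemma 6.3]{BSTY} the families
\[
\mathcal P_n=\{T^i\zeta^{[n]}[a]:\ a\in\Ak,\ 0\le i<|\zeta^{[n]}(a)|\}
\]
form an increasing sequence of partitions, which generates the Borel sets modulo $\mu_\ba$.

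A matrix is \emph{$\Lambda$-balanced} if its entries are positive and their ratios are at most $\Lambda$. For positive matrices $Q,Q'$ there is $\Lambda$ such that $QAQ'$ is $\Lambda$-balanced for all non-negative $A\ne0$. If $\Sf_\bu$ is $\Lambda$-balanced, its column sums are at least $|\Sf_\bu|/(d\Lambda)$, so
\begin{equation}\label{eq:bal}
|\Sf_\bu|\,|\Sf_\bw|\le d\Lambda\,|\Sf_{\bu\bw}|\quad\text{for every }\bw .
\end{equation}

\subsection{Suspension flows}
For $s\in\R^d$ with positive entries, let
\[
\Xx^s_\ba=\{(x,u):\ x\in X_\ba,\ 0\le u<s_{x_0}\}
\]
be the suspension, with the flow $h_\tau$ and its unique invariant probability measure $\wt\mu$. Put $s^{(n)}=(\Sf^{[n]})^\Tf s$. The map
\[
\pi_n:\Xx^{s^{(n)}}_{\sig^n\ba}\to\Xx^s_\ba,\qquad \pi_n(x,u)=h_u(\zeta^{[n]}x,0),
\]
is continuous and commutes with the flows. It is onto by minimality and measure-preserving by unique ergodicity. Taking $s=\one=(1,\dots,1)$, we get
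\begin{equation}\label{eq:freq}
\mu_\ba[W]=\frac{\sum_b\mu_{\sig^n\ba}[b]\,\bigl(|\zeta^{[n]}(b)|_W+\theta_b\bigr)}{\sum_b\mu_{\sig^n\ba}[b]\,|\zeta^{[n]}(b)|},\qquad 0\le\theta_b\le|W|-1,
\end{equation}
where $|\cdot|_W$ counts the occurrences of $W$. Frequencies of words in $X_\ba$ are uniform. Hence \eqref{eq:freq}, applied to a sequence sharing a long prefix with $\ba$, shows that $\mu_\ba[W]$ is continuous in $\ba$.

\subsection{The spectral cocycle and its Lyapunov exponent}
Write $e(x)=e^{-2\pi ix}$, and let $m_d$ be the Haar measure on $\T^d=\R^d/\Z^d$. For a word $W=w_0\dots w_{k-1}$ and $t\in\T^d$, put
\[
\Phi_c(W,t)=\sum_{j:\,w_j=c}e\bigl(\langle t,\ell(w_0\dots w_{j-1})\rangle\bigr),\qquad
\Mc_\bw(t)=\bigl(\Phi_c(\zeta_\bw(b),t)\bigr)_{b,c\in\Ak}.
\]
With the Frobenius norm, we have
\begin{equation}\label{eq:coc}
\Mc_{\bu\bw}(t)=\Mc_\bw(\Sf_\bu^\Tf t)\,\Mc_\bu(t),\qquad \int\|\Mc_\bw\|^2\,dm_d=|\Sf_\bw|.
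\end{equation}
Also $\int\log\|\Mc_\bw\|\,dm_d\ge0$, because some entry is a non-zero integer polynomial in the variables $e(t_a)$.

Let $\FrR$ be a finite or countable set of substitutions, and let $\PP$ be a shift-invariant probability measure on $\FrR^\N$. We assume:

\smallskip
{\bf (C1)} $\PP$ is ergodic;

{\bf (C2)} $\E\log|\Sf_1|<\infty$;

{\bf (C3)} $\PP[\bq]>0$ for some positive word $\bq$.
\smallskip

\noindent The maps $\Sf_\zeta^\Tf$ preserve $m_d$. By Kingman's theorem, the limits
\[
\lam=\lim_{n\to\infty}\frac1n\log|\Sf^{[n]}|,\qquad
\chi=\lim_{n\to\infty}\frac1n\int\log\|\Mc^{[n]}\|\,dm_d
\]
exist and are constant almost surely, where $\Mc^{[n]}=\Mc_{\zeta_1\dots\zeta_n}$. We have $\lam>0$ by (C3). If the skew product $\mathbb G(\ba,t)=(\sig\ba,\Sf_1^\Tf t)$ is ergodic, then $\frac1n\log\|\Mc^{[n]}(t)\|\to\chi$ almost everywhere, so $\chi$ is the exponent used in \cite{BS20,Sol}.

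\subsection{The conditional singularity theorem}
Let $\FrR$ be finite, and let $\Gamma$ be the semigroup generated by the matrices $\Sf_\zeta^\Tf$, $\zeta\in\FrR$. The following conditions are those of \cite{Sol}:

\smallskip
{\bf (B1)} $\det\Sf_\zeta=1$ for all $\zeta\in\FrR$, and $X_\ba$ is almost surely aperiodic;

{\bf (B2)} $\Gamma$ preserves no finite union of proper non-zero subspaces of $\R^d$;

{\bf (B3)} there is a positive word $\bq$ over $\FrR$.

\begin{theorem}[{Solomyak \cite[Section 3]{Sol}}]\label{th:Sol}
Let $\PP$ be a fully supported Bernoulli measure on $\FrR^\N$, and assume {\rm(B1)--(B3)}. Let $\nu$ be a finite measure on $\T$ giving no mass to the rationals. If $\chi<\lam/2$, then for $\PP$-a.e.\ $\ba$ the maximal spectral type of $(X_\ba,T,\mu_\ba)$ is singular to $\nu$.
\end{theorem}

Condition (B2) means that the identity component of the Zariski closure of $\Gamma$ is irreducible. We use the following standard consequence.

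\smallskip
{\bf (I)} The orbit of a non-zero vector under $\Gamma$, or under the transposed semigroup, is not contained in a finite union of hyperplanes.

\section{New results: the strict inequality and its applications}

\begin{theorem}\label{th:strict}
Under {\rm(C1)--(C3)} we have $\chi<\lam/2$.
\end{theorem}

\begin{theorem}\label{th:all}
Let $\FrR$ be finite, let $\PP$ be a fully supported Bernoulli measure, and assume {\rm(B1)--(B3)}. Let $\nu$ be any finite measure on $\T$ with $\nu(\{0\})=0$. Then for $\PP$-a.e.\ $\ba$ the maximal spectral type of $(X_\ba,T,\mu_\ba)$ is singular to $\nu$. In particular, every ergodic transformation of a standard probability space is spectrally disjoint, hence disjoint, from almost every such system.
\end{theorem}

The restriction $\nu(\{0\})=0$ is necessary, because of the constant functions.

\begin{theorem}\label{th:dim}
Let $\FrR$ be finite, with arbitrary non-zero determinants, and assume {\rm(B2)} and {\rm(B3)}. Let $\PP$ be any fully supported ergodic measure on $\FrR^\N$ for which $X_\ba$ is almost surely aperiodic. Then there is $\delta>0$ such that for $\PP$-a.e.\ $\ba$ the maximal spectral type of $(X_\ba,T,\mu_\ba)$ is carried by a set of Hausdorff dimension at most $1-\delta$.
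\end{theorem}

\subsection{Proof of Theorem \ref{th:strict}}\mbox{}

\smallskip
{\sc Step 1: acceleration.}
By recurrence there are positive words $\bq_1,\bq_2$ with $\PP[\bq_1\bq_2]>0$. Pass to two-sided sequences, condition on the cylinder $[\bq_1.\bq_2]$, and cut the sequence at every $N$-th return to this cylinder. We get a stationary sequence of blocks $(\bw_j)_{j\in\Z}$, and $\E\log|\Sf_{\bw_1}|<\infty$ by Kac's formula. Fix $N$ so large that each block has the form $\bq_2\bu\bq_1$ and all entries of its matrix are at least $64$. There is $\Lambda$ such that every concatenation of blocks has a $\Lambda$-balanced matrix.

From now on in this proof, $\zeta_j$ denotes the composition of the block $\bw_j$, and $\PP$ is the law of the new sequence. Let $\Dk$ be the space of all one-sided sequences of blocks. Put
\[
Z_n(\ba,t)=\frac{\|\Mc^{[n]}(t)\|^2}{|\Sf^{[n]}|},\qquad \phi_n(\ba)=\int\log Z_n\,dm_d .
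\]
By \eqref{eq:bal} and \eqref{eq:coc}, the process $\phi_n+\log(d\Lambda)$ is subadditive. The almost sure limit of $\phi_n/n$ is $2\chi-\lam$ times the mean length of a block, where $\chi,\lam$ are the original exponents. By Kingman's theorem, it suffices to show that $\E\phi_n\to-\infty$. Since $Z_n$ has mean one, $\log^+Z_n$ has mean at most one. So it suffices to prove that
\begin{equation}\label{eq:goal}
Z_n\to0\ \text{ in measure on some set of positive $(\PP\times m_d)$-measure.}
\end{equation}

Put $\kappa_n(\ba)=\sum_{j=1}^n2^{j-n}|\Sf_j|^{1/2}\ge1$. Then
\begin{equation}\label{eq:kappa}
|\Sf_{n-k}|^{1/2}\le\kappa_{n-k}\le2^k\kappa_n,\qquad 0\le k<n.
\end{equation}
Call $\ba\in\Dk$ \emph{regular} if there are $\kappa<\infty$ and $n_j\to\infty$ such that
\[
\sig^{n_j}\ba\to\ba\quad\text{and}\quad\kappa_{n_j}(\ba)\le\kappa .
\]
The sum $\hat\kappa=\sum_{j\le0}2^j|\Sf_j|^{1/2}$ is almost surely finite, since $\log|\Sf_j|=o(|j|)$, and $\kappa_n\le\hat\kappa\circ\sig^n$. Hence the sequence $(\kappa_n)$ is tight. Poincar\'e recurrence, applied to the intersections of cylinders with the sets $\{\hat\kappa\le k\}$, shows that almost every $\ba$ is regular.

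\medskip
{\sc Step 2: twisted integrals.}
A \emph{profile} is a family $B=(B_a)_{a\in\Ak}$ of continuous functions $\R\to\mathbb C$ that vanish on $(-\infty,0]$ and are constant on $[1,\infty)$. Profiles are given the uniform norm. A \emph{datum} is a quadruple $(\ba,s,t,B)$, where $\ba\in\Dk$, the vector $s$ is positive, $t\in\T^d$, and $B$ is a profile. For $x\in X_\ba$, with $\ell_j=\ell(x_0\dots x_{j-1})$, define
\[
J(x,\tau)=\sum_{j\ge0}e(\langle t,\ell_j\rangle)\,B_{x_j}\Bigl(\frac{\tau-\langle s,\ell_j\rangle}{s_{x_j}}\Bigr).
\]
For $y=(x,u)\in\Xx_\ba^s$ and $\tau\ge0$, put
\[
I(y,\tau)=J(x,u+\tau)-J(x,u),\qquad \bn(y,\tau)=\ell_k,
\]
where $k$ is determined by $\langle s,\ell_k\rangle\le u+\tau<\langle s,\ell_{k+1}\rangle$. Then $\bn$ is an additive cocycle over the flow, and
\begin{equation}\label{eq:I}
I(y,r+\tau)-I(y,r)=e(\langle t,\bn(y,r)\rangle)\,I(h_ry,\tau).
\end{equation}
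The \emph{covariance} of the datum is
\[
K(r,\tau)=\int\bigl(I(y,r+\tau)-I(y,r)\bigr)\,\overline{I(y,\tau)}\,d\wt\mu(y),\qquad r,\tau\ge0.
\]
We call the datum \emph{white} if $K(r,\tau)=(\tau-r)_+$ for all $r,\tau\ge0$. We need three properties of $K$.

\smallskip
(K1) \emph{For fixed $r,\tau$, the covariance is continuous in the datum.} Indeed, on a bounded time interval $J$ involves finitely many coordinates of $x$ and is jointly continuous in $(\tau,s,t,B)$. The measures of cylinders are continuous in $\ba$.

(K2) \emph{For $L,\rho>0$, the datum $(\ba,s/L,t,B/\sqrt{\rho L})$ has covariance $K(Lr,L\tau)/(\rho L)$.} This is a change of the time scale.

(K3) \emph{Put $t^{(n)}=(\Sf^{[n]})^\Tf t$ and $B_a^{(n)}(u)=J(\zeta^{[n]}x,\,us_a^{(n)})$, where $x_0=a$ and $0\le u\le1$. Then $(\sig^n\ba,s^{(n)},t^{(n)},B^{(n)})$ has the same covariance as $(\ba,s,t,B)$.} Indeed, grouping the terms of the sum shows that the new function $J$ is $J(\zeta^{[n]}x,\tau)$. By \eqref{eq:I}, the new function $I$ equals $I(\pi_ny,\tau)$ times a factor of modulus one that does not depend on $\tau$. Finally, $\pi_n$ preserves the measure.

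\smallskip
Now let $s\in[1,\Lambda]^d$ and $L_n=\min_as_a^{(n)}$. Then
\begin{equation}\label{eq:L}
s^{(n)}\in[L_n,\Lambda L_n]^d,\qquad 64L_{n-1}\le L_n\le\Lambda|\Sf_n|L_{n-1}.
\end{equation}
Put
\[
\beta_n=L_n^{-1/2}\sup_{\tau\le L_n}\sup_y|I(y,\tau)|,\qquad
\gamma_n=L_n^{-1/2}\sup_{\tau\le L_n}\|I(\cdot,\tau)\|_2 .
\]
The next lemma is in the spirit of the lower bounds for spectral measures in \cite{BS20}.

\begin{lemma}\label{lem:sup}
There is $C_0=C_0(d,\Lambda)$ such that for all $n>m\ge0$,
\[
\beta_n\le2^{m-n}\beta_m+C_0\,\kappa_n\sup_{k>m}\gamma_k .
\]
\end{lemma}

\begin{proof}
Fix a letter $a$ and $u,\tau\ge0$ with $\tau\le L_n$ and $u+\tau\le s_a^{(n)}$. The number $z=|I(\pi_n(x,u),\tau)|$ is the same for all $x\in X_{\sig^n\ba}$ with $x_0=a$. By \eqref{eq:I},
\[
|I(\pi_ny,\tau)|\ge z-2\beta_{n-1}L_{n-1}^{1/2}
\]
for all points $y=h_{u+u'}(x,0)$ with $x_0=a$ and $0\le u'<L_{n-1}$. By \eqref{eq:freq} we have $\mu_{\sig^n\ba}[a]\ge1/(d\Lambda)$, so these points form a set of measure at least $L_{n-1}/(d\Lambda^2L_n)$. Therefore
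\[
z\le2\beta_{n-1}L_{n-1}^{1/2}+(d\Lambda^2L_n/L_{n-1})^{1/2}\,\gamma_nL_n^{1/2}.
\]
Since $\pi_n$ is onto, every orbit segment of length at most $L_n$ splits into at most two segments of the kind just considered. Using \eqref{eq:L}, we get
\[
\beta_n\le\tfrac12\beta_{n-1}+2(d\Lambda^3|\Sf_n|)^{1/2}\gamma_n .
\]
It remains to iterate.
\end{proof}

{\sc Step 3: densities.}
For a letter $c$, let $B^c$ be the profile with $B^c_c(u)=u$ on $[0,1]$ and all other components zero. For the datum $(\ba,\one,t,B^c)$ we have $J(x,N)=\Phi_c(x_0\dots x_{N-1},t)$ for $N\in\N$, and $|I(y,\tau)|\le\tau$.

\begin{lemma}\label{lem:dens}
Fix $\ba\in\Dk$ and $c\in\Ak$. For a.e.\ $t$ there is $\rho_c(\ba,t)\in[0,\infty)$ such that the covariance of $(\ba,\one,t,B^c)$ satisfies
\begin{equation}\label{eq:dens}
\sup_{r\ge0}\bigl|K(r,\tau)-\rho_c(\ba,t)(\tau-r)_+\bigr|=o(\tau),\qquad\tau\to\infty.
\end{equation}
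\end{lemma}

\begin{proof}
The operator $V_tf(x)=e(t_{x_0})f(Tx)$ is unitary on $L^2(\mu_\ba)$, and $J_N:=J(\cdot,N)=\sum_{j<N}V_t^j\One_{[c]}$. Let $\sig_t$ be the spectral measure of $\One_{[c]}$ for $V_t$, so that
\[
\langle V_t^kJ_N,J_N\rangle=\int_\T e(k\om)\Bigl|\sum_{j<N}e(j\om)\Bigr|^2d\sig_t(\om).
\]
Suppose that $|\sig_t-\rho\,m_1|([-\eps,\eps])=o(\eps)$ as $\eps\to0$, for some $\rho\ge0$. By the Fej\'er--Lebesgue estimate, the last integral is $\rho(N-k)_++o(N)$, uniformly in $k\ge0$. Since
\[
I(y,r+\tau)-I(y,r)=V_t^{\lfloor r\rfloor}J_{\lfloor\tau\rfloor}(x)+O(1),
\]
we obtain \eqref{eq:dens}.

Now $V_{t+\om\one}=e(\om)V_t$, so $\sig_{t+\om\one}$ is the translate of $\sig_t$ by $\om$. By the differentiation theorem, \eqref{eq:dens} holds at $t+\om\one$ for every $t$ and a.e.\ $\om$. The set where \eqref{eq:dens} holds is Borel by (K1), so Fubini's theorem applies.
\end{proof}

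By (K1), the function $\rho_c=\lim_{\tau\to\infty}K(0,\tau)/\tau$ is jointly measurable in $(\ba,t)$.

\medskip
{\sc Step 4: construction of white data.}

\begin{lemma}\label{lem:white}
Let $\ba$ be regular, and suppose that $\max_c\rho_c(\ba,t)>0$ for a.e.\ $t$. Then there are $s\in[1,\Lambda]^d$ and a compact set $\Bk$ of profiles such that
\begin{equation}\label{eq:W}
\text{for every $t\in\T^d$ there is $B\in\Bk$ for which $(\ba,s,t,B)$ is white.}
\end{equation}
\end{lemma}

\begin{proof}
Take $n_j$ and $\kappa$ from the definition of regularity, and let $L_n$ correspond to the roof vector $\one$. Passing to a subsequence, we may assume that $\one^{\,(n_j)}/L_{n_j}\to s\in[1,\Lambda]^d$. By \eqref{eq:kappa} and \eqref{eq:L},
\[
L_{n_j-k}\ge\delta_kL_{n_j},\qquad\text{where }\ \delta_k=\prod_{0\le i<k}(4^i\Lambda\kappa^2)^{-1}.
\]
Let $\Bk$ be the set of profiles such that, for all $k\ge0$ and $a\in\Ak$,
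\begin{equation}\label{eq:mod}
|B_a(u)-B_a(u')|\le3C_0\kappa\,4^{-k}\quad\text{whenever }|u-u'|\le\delta_k/\Lambda .
\end{equation}
This set is compact. By (K1), the set of $t$ that admit a white datum with $B\in\Bk$ is closed. So it is enough to find such a $t$ in any given closed ball $O\subset\T^d$ of positive radius.

By Egorov's theorem, there is a compact set $E$ with $m_d(E)>1-m_d(O)$ on which \eqref{eq:dens} is uniform for all $c$, and $\max_c\rho_c$ is bounded below by a positive constant. The image $(\Sf^{[n_j]})^\Tf E$ has measure at least $m_d(E)$. Hence we can choose $t_j\in E$ with $t_j^{(n_j)}\in O$. Let $c_j$ be a letter maximizing $\rho_c(\ba,t_j)$, and let $\rho^{(j)}$ be the maximum.

Apply (K3) and then (K2) to $(\ba,\one,t_j,B^{c_j})$. We get the data
\[
\bigl(\sig^{n_j}\ba,\ \one^{\,(n_j)}/L_{n_j},\ t_j^{(n_j)},\ \wt B_j\bigr),\qquad
\wt B_j=(B^{c_j})^{(n_j)}\big/\sqrt{\rho^{(j)}L_{n_j}},
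\]
whose covariances tend to $(\tau-r)_+$ by the uniformity in \eqref{eq:dens}.

The same uniformity and the bound $|I(y,\tau)|\le\tau$ give an $m$, independent of $j$, such that $(\ba,\one,t_j,B^{c_j})$ has $\gamma_k\le2\sqrt{\rho^{(j)}}$ for all $k>m$. Also $\beta_m\le\sqrt{L_m}$. Fix $k$. For $B=\wt B_j$, the left side of \eqref{eq:mod} is at most
\[
\beta_{n_j-k}\Bigl(\frac{L_{n_j-k}}{\rho^{(j)}L_{n_j}}\Bigr)^{1/2}\le8^{-k}\bigl(o(1)+2C_0\,2^k\kappa\bigr),\qquad j\to\infty,
\]
by Lemma~\ref{lem:sup}, \eqref{eq:kappa} and \eqref{eq:L}. Thus, for each $k$, the profile $\wt B_j$ satisfies \eqref{eq:mod} for all large $j$. By the Arzel\`a--Ascoli theorem, along a subsequence $\wt B_j\to B\in\Bk$ and $t_j^{(n_j)}\to t\in O$. By (K1), the datum $(\ba,s,t,B)$ is white.
\end{proof}

{\sc Step 5: the obstruction.}

\begin{lemma}\label{lem:rigid}
If $\ba$ is regular, $s\in[1,\Lambda]^d$, and $\Bk$ is a compact set of profiles, then \eqref{eq:W} fails.
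\end{lemma}

\begin{proof}
Assume \eqref{eq:W}. For $B\in\Bk$ and $\eta>0$, let $E(B,\eta)$ be the set of $t$ within distance $\eta$ of $0$ such that $(\ba,s,t,B')$ is white for some $B'\in\Bk$ with $\|B'-B\|\le\eta$. This set is closed. There is $B^0\in\Bk$ such that
\[
m_d(E(B^0,\eta))>0\quad\text{for all }\eta>0 .
\]
Otherwise, by the compactness of $\Bk$, finitely many null sets would cover a neighborhood of $0$.

By (K1), the untwisted datum $(\ba,s,0,B^0)$ is white. Let $I$ refer to this datum, and put $F_R=R^{-1/2}I(\cdot,R)$. Here $\gamma_n=1$ for all $n$, so $\beta_{n_j}$ is bounded by Lemma~\ref{lem:sup}. Thus there is a constant $A$ such that
\begin{equation}\label{eq:F}
\|F_R\|_2=1\quad\text{and}\quad\sup|F_R|\le A
\end{equation}
for arbitrarily large $R$. Since there is no twist, we also have, uniformly in $y$ and $R$,
\begin{equation}\label{eq:lin}
I(y,R)=\sum_aB^0_a(1)\,\bn_a(y,R)+O(1).
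\end{equation}

Choose a word of the form $aWa$, with $a\in\Ak$ and $\mu_\ba[aWa]>0$. Put
\[
v_j=\Sf^{[n_j]}\ell(aW),\qquad r_j=\langle s,v_j\rangle,\qquad \Delta_j(y)=\bn(y,r_j)-v_j .
\]
Note that $r_j\to\infty$. Let $Y_j$ be the tower $\{(x,u):x\in[aWa]\}$ in the domain of $\pi_{n_j}$. Since $\sig^{n_j}\ba\to\ba$, its measure is at least some $c_0>0$ for large $j$. The time $r_j$ takes a point of the first copy of $\zeta^{[n_j]}(a)$ to the same position in the second copy. Hence $\Delta_j=0$ on $\pi_{n_j}Y_j$. It follows that
\begin{equation}\label{eq:rigid}
\liminf_{j\to\infty}\int_{\{\Delta_j=0\}}g\,d\wt\mu\ge c_0\int g\,d\wt\mu\quad\text{for every bounded }g\ge0.
\end{equation}
Indeed, the integral on the left is at least the integral of $g\circ\pi_{n_j}$ over $Y_j$. The height of $Y_j$ tends to infinity, so replacing $g$ by its average over a fixed time interval changes the latter by $o(1)$. These averages converge to $\int g\,d\wt\mu$ in $L^1$, by ergodicity.

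Pass to a subsequence along which $\wt\mu\{\Delta_j=v\}$ converges for every $v\in\Z^d$. The limits have sum at most one. Hence, given $\eps>0$, there is $D$ such that
\begin{equation}\label{eq:gap}
\lim_{j\to\infty}\wt\mu\{D<|\Delta_j|\le D'\}<\eps\quad\text{for every }D'>D .
\end{equation}
We now choose $R$, then $\eta$, and then let $j\to\infty$.

By the cocycle property,
\[
\bn(h_{r_j}y,R)-\bn(y,R)=\Delta_j(h_Ry)-\Delta_j(y).
\]
In view of \eqref{eq:lin}, we can fix $R$ satisfying \eqref{eq:F} and so large that, for $F=F_R$ and all $j$,
\[
|F(h_{r_j}y)-F(y)|\le\eps\quad\text{whenever }|\Delta_j(y)|\le D\text{ and }|\Delta_j(h_Ry)|\le D .
\]
The same identity gives $|\Delta_j(h_Ry)-\Delta_j(y)|\le2R+2$. By \eqref{eq:gap} with $D'=D+2R+2$ and the invariance of $\wt\mu$, we get for large $j$
\begin{equation}\label{eq:close}
\wt\mu\bigl\{|\Delta_j|\le D,\ |F\circ h_{r_j}-F|>\eps\bigr\}<\eps .
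\end{equation}

Let $E=E(B^0,\eta)$. For $t\in E$, take a white datum $(\ba,s,t,B')$ as in the definition of $E$, and let $F'$ be its function $R^{-1/2}I(\cdot,R)$. Fix $\eta$ so small that always $\sup|F'-F|\le\eps$, and $|e(\langle t,v\rangle)-1|\le\eps$ for all $v\in\Z^d$ with $|v|\le D$. If $r_j\ge R$, whiteness and \eqref{eq:I} give
\[
\int e(\langle t,\Delta_j\rangle)\,(F'\circ h_{r_j})\,\overline{F'}\,d\wt\mu=0 .
\]
Replace $F'$ by $F$, which costs at most $2\eps$, and then average over $t\in E$:
\begin{equation}\label{eq:avg}
\Bigl|\int\psi(\Delta_j)\,(F\circ h_{r_j})\,\overline F\,d\wt\mu\Bigr|\le2\eps,\qquad
\psi(v):=\frac1{m_d(E)}\int_Ee(\langle t,v\rangle)\,dm_d(t).
\end{equation}

By the Riemann--Lebesgue lemma, there is $D'>D$ with $|\psi(v)|\le\eps$ for $|v|>D'$. Let $j$ be large. The set $\{|\Delta_j|>D'\}$ contributes at most $\eps$ to the integral in \eqref{eq:avg}. The set $\{D<|\Delta_j|\le D'\}$ contributes at most $A^2\eps$, by \eqref{eq:gap}. On $\{|\Delta_j|\le D\}$, replacing $\psi$ by $1$ costs at most $\eps$. Replacing $F\circ h_{r_j}$ by $F$ there costs at most $\eps+2A^2\eps$, by \eqref{eq:close}. Hence
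\[
\int_{\{|\Delta_j|\le D\}}|F|^2\,d\wt\mu\le(5+3A^2)\,\eps .
\]
Now \eqref{eq:rigid} with $g=|F|^2$ yields $c_0\le(5+3A^2)\eps$. This is impossible for small $\eps$, since $c_0$ and $A$ do not depend on $\eps$.
\end{proof}

{\sc Step 6: conclusion.}
Almost every $\ba$ is regular. By Lemmas~\ref{lem:white} and~\ref{lem:rigid}, the set of $(\ba,t)$ where $\rho_c=0$ for all $c$ has positive measure. On this set, each datum $(\ba,\one,t,B^c)$ has $\gamma_n\to0$, and so $\beta_n=o(\kappa_n)$ by Lemma~\ref{lem:sup}. The $(b,c)$ entry of $\Mc^{[n]}(t)$ is a value of $I$ over a time at most $\Lambda L_n$. Its modulus is therefore at most $\lceil\Lambda\rceil\beta_nL_n^{1/2}$. As $|\Sf^{[n]}|\ge L_n$, we get $Z_n=o(\kappa_n^2)$ on this set. Since $(\kappa_n)$ is tight, \eqref{eq:goal} follows. \qed

\subsection{Proof of Theorem \ref{th:all}}
Theorems~\ref{th:strict} and~\ref{th:Sol} handle the restriction of $\nu$ to the irrationals, and the next lemma handles the rest. For the last assertion, take for $\nu$ the maximal spectral type of the given transformation on functions of mean zero.

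\begin{lemma}
Almost surely, $(X_\ba,T,\mu_\ba)$ has no eigenvalue $e(\om)$ with $\om\in\mathbb Q\setminus\Z$.
\end{lemma}

The argument follows Host's approach to eigenvalues \cite{Host}. The role of the graph below is explained in \cite{BCE}.

\begin{proof}
By \eqref{eq:freq}, the vector $f$ of letter frequencies for $\bb=\bu\bq\bq\bq\dots$ is proportional to the image under $\Sf_\bu$ of the Perron--Frobenius eigenvector of $\Sf_\bq$. By (I), we can choose $\bu$ so that distinct sets of letters have distinct total frequencies.

Consider the bipartite graph on two copies of $\Ak$ that joins $a$ on the left to $b$ on the right when $\mu_\bb[ab]>0$. If a component has left and right vertex sets $A^-$ and $A^+$, then $\sum_{A^-}f_a=\sum_{A^+}f_b$, so $A^-=A^+$. A letter of this set is then always followed by another one, so $A^-=\Ak$ by minimality. Thus the graph is connected. Take a prefix $\bw$ of $\bb$ so long that every edge $ab$ occurs in every word $\zeta_\bw(c)$.

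For a.e.\ $\ba$ there are infinitely many $n$ such that $\bq$ ends at position $n$ and $\bw$ starts at position $n+1$. Consider only these $n$, and let $s=\one$. The heights $s_a^{(n)}$ have bounded ratios. By \eqref{eq:freq}, $\mu_{\sig^n\ba}[ab]$ is bounded below for every edge $ab$.

Let $g\circ T=e(\om)g$ with $|g|=1$, and let $z_a=z_a(n)$ be the mean of $g$ over $\zeta^{[n]}[a]$. The conditional expectation of $g$ with respect to $\mathcal P_n$ equals $e(i\om)z_a$ on $T^i\zeta^{[n]}[a]$, and it converges to $g$ in $L^2$. Therefore
\[
\int|g(\zeta^{[n]}x)-z_{x_0}|^2\,d\mu_{\sig^n\ba}(x)\to0 .
\]
Since $g(\zeta^{[n]}Tx)=e(\om s_{x_0}^{(n)})\,g(\zeta^{[n]}x)$, we get $|z_a|\to1$ and $z_b-e(\om s_a^{(n)})z_a\to0$ for every edge $ab$. By connectedness, the last relation holds for all pairs $a,b$. Taking $b=a$ gives $e(\om s_a^{(n)})\to1$ for all $a$. If $\om$ is rational, then $(\Sf^{[n]})^\Tf\om\one\in\Z^d$ for some $n$, and unimodularity gives $\om\in\Z$.
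\end{proof}

\subsection{Proof of Theorem \ref{th:dim}}
Let $\Wk$ be the set of words $\bq\bu\bq$ over $\FrR$. Choose $\Lambda$ so that their matrices and $\Sf_\bq$ are $\Lambda$-balanced. For any word $\bw$ put
\[
\Nk(\bw)=|\Sf_\bw|^{-1/2}\sup_{t\in\T^d,\ s\in[1,\Lambda]^d}\ \int_0^1\|\Mc_\bw(t+\om s)\|\,d\om .
\]
In Steps 1 and 2, constants $C$ depend only on $d$ and $\Lambda$.

\medskip
{\sc Step 1: submultiplicativity.}
Each entry of $\Mc_\bw(t+\om s)$ is an exponential sum in $\om$, with coefficients of modulus one and frequencies at least $1$ apart. For such frequencies $\xi_j$ one has $\int_0^1|\sum c_je(\xi_j\om)|^2d\om\le C\sum|c_j|^2$, see \cite{MV}. Hence
\begin{equation}\label{eq:L2}
\int_0^1\|\Mc_\bw(t+\om s)\|^2\,d\om\le C|\Sf_\bw|,\qquad\Nk(\bw)\le C .
\end{equation}
We claim that
\begin{equation}\label{eq:sub}
\Nk(\bu\bw)\le C\,\Nk(\bu)\,\Nk(\bw)\quad\text{for }\bu\in\Wk\text{ and all }\bw .
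\end{equation}
Write $\Sf_\bu^\Tf s=Ls'$ with $L\ge1$ and $s'\in[1,\Lambda]^d$. Cover $[0,1]$ by $\lceil L\rceil$ consecutive intervals $H$ of length $1/L$. For each of them,
\[
\int_H\|\Mc_\bw(\Sf_\bu^\Tf(t+\om s))\|\,d\om\le L^{-1}\Nk(\bw)|\Sf_\bw|^{1/2}.
\]
The function $G(\om)=\Mc_\bu(t+\om s)$ has frequencies in $[0,\Lambda L]$. It therefore equals its convolution with $L\varphi(L\,\cdot)$, where $\varphi$ is a fixed Schwartz function with $\hat\varphi=1$ on $[-\Lambda,\Lambda]$. Since $\sum_H\sup_{\om\in H}|\varphi(L(\om-\om'))|\le C/(1+\om'^2)$, we get
\[
\frac1L\sum_H\sup_H\|G\|\le C\int_\R\frac{\|G(\om')\|}{1+\om'^2}\,d\om'\le C\,\Nk(\bu)|\Sf_\bu|^{1/2}.
\]
Together with \eqref{eq:coc} and \eqref{eq:bal}, these two estimates prove \eqref{eq:sub}.

\medskip
{\sc Step 2: $\inf_{\Wk}\Nk=0$.}
Consider the uniform Bernoulli measure on $\FrR^\N$. For an i.i.d.\ sequence, $\mathbb G$ is ergodic as soon as every $\Gamma$-invariant function in $L^2(\T^d)$ is constant \cite[Section I.2]{Kif}. The Fourier coefficients of such a function are constant on each orbit $\{\Sf_\bu v\}$, which is infinite for $v\ne0$ by (I). So $\mathbb G$ is ergodic, and Theorem~\ref{th:strict} gives $\|\Mc^{[n]}(t)\|^2/|\Sf^{[n]}|\to0$ almost everywhere. Hence, for any $\eps\in(0,1)$, there is $\bw\in\Wk$ such that the closed set
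\[
Y=\{t:\ \|\Mc_\bw(t)\|\ge\eps|\Sf_\bw|^{1/2}\}
\]
has measure less than $\eps$. Take a trigonometric polynomial $P\ge\One_Y$ with mean less than $\eps$, and let $V$ be the set of its non-zero frequencies.

Let $l$ be the Perron--Frobenius eigenvector of $\Sf_\bq^\Tf$. By (I), there is a word $\bu'$ with $\langle l,\Sf_{\bu'}\Sf_\bq v\rangle\ne0$ for all $v\in V$. Put $\bu=\bq^k\bu'\bq$. By the Perron--Frobenius theorem, $|\langle s,\Sf_\bu v\rangle|\to\infty$ as $k\to\infty$, uniformly in $v\in V$ and $s\in[1,\Lambda]^d$. So for large $k$,
\[
\int_0^1P(\Sf_\bu^\Tf(t+\om s))\,d\om<2\eps\quad\text{for all $t$ and $s$.}
\]
Thus the $\om\in[0,1]$ with $\Sf_\bu^\Tf(t+\om s)\in Y$ form a set of measure less than $2\eps$. On this set we use the Cauchy--Schwarz inequality and \eqref{eq:L2} for $\bu\bw$. Off this set, $\|\Mc_{\bu\bw}\|\le\eps|\Sf_\bw|^{1/2}\|\Mc_\bu\|$. By \eqref{eq:bal} and \eqref{eq:L2}, we obtain $\Nk(\bu\bw)\le C\sqrt\eps$.

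\medskip
{\sc Step 3: the dimension.}
By Steps 1 and 2, there is $\bw^*\in\Wk$ such that $\Nk(\bu\bw^*\bw)\le\frac12\Nk(\bw)$ for all $\bu\in\Wk$ and all $\bw$. By induction, $\Nk(\bq\bw)\le C2^{-k}$ whenever $\bw$ contains $k$ disjoint copies of $\bq\bw^*\bq$. Since $\PP$ is ergodic and fully supported, such copies almost surely have a positive frequency.

Fix a typical $\ba$, and $m$ such that copies of $\bq$ end at position $m$ and start at position $m+1$. Let $s=\one$ and $\bw_n=\zeta_{m+1}\dots\zeta_n$. From now on $C$ may depend on $\ba$ and $m$. The vector $s^{(m)}$ is proportional to one in $[1,\Lambda]^d$. So there is $\delta\in(0,\frac14)$, independent of $\ba$ and $m$, such that
\begin{equation}\label{eq:save}
\int_0^1\|\Mc_{\bw_n}(\om s^{(m)})\|\,d\om\le C\exp\bigl((\tfrac12-2\delta)\lam n\bigr),\qquad n\ge m .
\end{equation}

Let $f$ be the indicator of $\zeta^{[m]}[c]$, let $\sig_f$ be its spectral measure, and put $\Sigma_R(\om)=\sum_{j<R}e(j\om)\,f\circ T^j$. At each point of $X_\ba$ we have $|\Sigma_R(\om)|=|\Phi_c(W,\om s^{(m)})|$ for a word $W$ of $X_{\sig^m\ba}$ with $|W|\le R$. Take the least $n$ with $\min_a|\zeta_{\bw_n}(a)|\ge R$. Then $\lam n\sim\log R$, because the gaps between occurrences of $\bq$ are $o(n)$.

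The word $W$ splits into at most two subwords of words $\zeta_{\bw_n}(a)$, and each subword is the difference of two prefixes. A prefix is a concatenation of words $\zeta_{\bw_j}(b)$, $m\le j\le n$, with boundedly many for each $j$. Hence $|\Sigma_R(\om)|\le C\sum_{j=m}^n\|\Mc_{\bw_j}(\om s^{(m)})\|$, and \eqref{eq:save} gives
\[
\int_0^1\|\Sigma_R(\om)\|_{2}\,d\om\le CR^{1/2-\delta}.
\]

Divide $\T$ into $2R$ equal arcs $H$. As in \cite{Hof}, the lower bound for the Fej\'er kernel gives $\|\Sigma_R(\om)\|_2^2\ge(2R/\pi)^2\sig_f(H)$ for $\om\in H$. Thus
\[
\sum_H\sig_f(H)^{1/2}\le CR^{1/2-\delta}.
\]
It follows that at most $CR^{1-\delta}$ arcs have $\sig_f(H)\ge R^{\delta-1}$, and that the other arcs have total mass at most $CR^{-\delta/2}$. By the Borel--Cantelli lemma, $\sig_f$-a.e.\ point lies in an arc of the first kind for all large $R=2^k$. The set of such points has Hausdorff dimension at most $1-\delta$. Finally, as $m$ and $c$ vary, the translates of these countably many functions $f$ span a dense subspace of $L^2(\mu_\ba)$. \qed

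\begin{remark}
1. Theorem~\ref{th:strict} concerns the full torus. On an invariant subtorus equality can occur, as it does on the diagonal for the Rudin--Shapiro substitution, cf.\ \cite{BGM}. All $d$ twist parameters are used in \eqref{eq:avg}, in order to control all the letter counts in \eqref{eq:lin}.

2. Our proofs give no explicit value of $\lam/2-\chi$ or of $\delta$. Whether independence and unimodularity can be dropped for an arbitrary continuous measure $\nu$ is left open.
\end{remark}

\section{Examples}

No estimate of exponents is now needed to apply the theorems. The following family was treated in \cite[Example 4.1]{Sol} for $m'=m+1$ and $m\ge23$.

\begin{example}\label{ex:1}
Let $\zeta_m:\ 0\mapsto0^{2m}1^{m^2}2,\ 1\mapsto0,\ 2\mapsto1$. For all distinct $m,m'\ge1$, the set $\{\zeta_m,\zeta_{m'}\}$ satisfies {\rm(B1)--(B3)}. Hence Theorems~\ref{th:all} and~\ref{th:dim} apply to it.
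\end{example}

The second example shows that the constant $1/2$ in Theorem~\ref{th:strict} is optimal, even under (B1)--(B3).

\begin{example}\label{ex:2}
Let $p\equiv3\pmod4$ be prime. Put $U=U_0\dots U_{p-1}$, where $U_j=ab$ if $j$ is a non-zero square modulo $p$, and $U_j=ba$ otherwise. The two substitutions
\[
\zeta_i:\ a\mapsto aaUb(ab)^i,\quad b\mapsto ab,\qquad i=0,1,
\]
satisfy {\rm(B1)--(B3)}. For every Bernoulli measure, $\lam\ge\log p$ and
\[
\lam/2-2<\chi<\lam/2 .
\]
\end{example}

\section{Details of the computation}

In both examples, aperiodicity follows from the criterion recalled in \cite[Proposition 2.1]{Sol}: a primitive sequence of left proper substitutions with non-singular matrices generates an aperiodic subshift. Here \emph{left proper} means that the images of all letters begin with the same letter.

\begin{proof}[Proof for Example~\ref{ex:1}]
The composition of any two of these substitutions is left proper. The matrix $A_m=\Sf_{\zeta_m}^\Tf$ is primitive and has determinant one. Its characteristic polynomial $x^3-2mx^2-m^2x-1$ does not vanish at $\pm1$, so it is irreducible. No positive power of the Perron--Frobenius eigenvalue is rational, so every positive power of $A_m$ has distinct eigenvalues.

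If (B2) failed, powers of $A_m$ and $A_{m'}$ would have a common invariant line or plane. Hence so would the matrices themselves. By Galois conjugation they would share all three eigenlines, and so they would commute. The image of the rank one matrix $A_m-A_{m'}$ would then be a rational eigenline of $A_m$, which is impossible.
\end{proof}

\begin{proof}[Proof for Example~\ref{ex:2}]
Both substitutions are left proper, and
\[
\Sf_{\zeta_i}=\begin{pmatrix}p+2+i&1\\p+1+i&1\end{pmatrix}.
\]
These are positive hyperbolic matrices of determinant one, and $\log p\le\lam\le\log(p+4)$. A common eigenvector of the transposes would be an eigenvector of their difference, hence proportional to $(1,0)$ or $(1,-1)$. Neither is an eigenvector of $\Sf_{\zeta_0}^\Tf$, so (B2) holds.

Put $x=e(t_a)$, $y=e(t_b)$ and $z=xy$. We use the invariant section of Rajabzadeh and Safaee \cite{RS}, as in \cite{Sol2}. By telescoping, the vector $\xi(t)=(1-x,1-y)^\Tf$ satisfies $\Mc_\bw(t)\xi(t)=\xi(\Sf_\bw^\Tf t)$. Therefore
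\[
|\det\Mc_\bw(t)|\,\|\xi(t)\|\le\|\Mc_\bw(t)\|\,\|\xi(\Sf_\bw^\Tf t)\| .
\]
A direct computation gives, for both values of $i$,
\[
\det\Mc_{\zeta_i}(t)=x+x^2(1-z)P(z),\qquad P(z)=\sum_{j:\,U_j=ab}z^j .
\]
Integrate the logarithm of the preceding inequality, and apply Jensen's formula in $x$ for fixed $z$. This yields
\[
\chi\ge\int\log|\det\Mc_{\zeta_i}|\,dm_2\ge\mathfrak m(P),
\]
where $\mathfrak m$ is the logarithmic Mahler measure.

We bound $\mathfrak m(P)$ by sampling at roots of unity, as Erd\'elyi and Lubinsky \cite{EL} did for the Fekete polynomials. By the evaluation of Gauss sums, $|P(z)|\ge\sqrt p/2$ whenever $z^p=1$. The polynomial $P$ is monic of degree less than $p$, so
\[
(\sqrt p/2)^p\le\prod_{z^p=1}|P(z)|=\prod_{P(\alpha)=0}|\alpha^p-1|\le2^p\exp\bigl(p\,\mathfrak m(P)\bigr).
\]
Hence $\chi\ge\frac12\log p-\log4>\frac12\log(p+4)-2\ge\lam/2-2$. The upper bound is Theorem~\ref{th:strict}.
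\end{proof}

\end{document}
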